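\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oM}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Minimal Free Resolutions of Deformed Weyl Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

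\begin{abstract}
The deformed Weyl arrangement $\mcA^{[-j,k+j]}$ of a root system consists of
the hyperplanes on which a positive root takes an integer value between $-j$
and $k+j$. Refining a problem of Yoshinaga, Abe, Faenzi, and Vall\`es
conjectured that the Betti table of its module of logarithmic derivations is,
up to a shift, independent of $j$ and equal to that of the dual module. They
also conjectured a formula for the projective dimension. We disprove the
formula: it fails in type $\mathsf F_4$ for $k=2$ and every $j$. This follows
from a computation of all graded Betti numbers for $k=2$ in every type except
$\mathsf G_2$. We also prove the two symmetries for every root system and every
$k$, with at most finitely many exceptional values of $j$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible reduced crystallographic root system of rank
$\ell\ge2$, with positive roots $\Phi^+$ and Coxeter number $h$. We regard a
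root $\alpha$ as a linear form on a Euclidean space $V$, and write
$\hat\alpha\in V$ for its gradient. The \textbf{deformed Weyl arrangement}
$\mcA^{[p,q]}$ is the set of affine hyperplanes $\{\alpha=s\}$ with
$\alpha\in\Phi^+$, $s\in\bbZ$ and $p\le s\le q$. Let $\oS=\bbR[V]$ and
$S=\oS[z]$. The \textbf{module of logarithmic derivations} of a finite set
$\mcA$ of such hyperplanes is
\[
D(\mcA)=\{\theta\in S\otimes V : (\hat\alpha,\theta)\in(\alpha-sz)S
\text{ for all }\{\alpha=s\}\in\mcA\},
\]
graded so that $V$ has degree zero. (It is the usual derivation module of the
cone over $\mcA$, modulo the Euler derivation.)

These arrangements were studied by Postnikov and Stanley \cite{PS} and by
Athanasiadis \cite{Ath}. For $k=0$ and $k=1$, the arrangement
$\mcA^{[-j,k+j]}$ is an extended Catalan or Shi arrangement, and Yoshinaga
\cite{Y04} proved that its derivation module is free. Motivated by two
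symmetries of the characteristic polynomial, he asked whether for every $k$ the
module is, up to a twist, independent of $j$ and self-dual \cite{Y14}. Abe,
Faenzi, and Vall\`es showed that such isomorphisms do not exist in general, and
proposed the following replacement.

\begin{conjecture}[{\cite[Conjecture 1(i)--(iii)]{AFV}}]\label{conj}
Let $k\ge1$, $j\ge0$, and $D_{j,k}=D(\mcA^{[-j,k+j]})$.
\begin{enumerate}
\item[(i)] $D_{j,k}$ and $D_{j+1,k}(h)$ have the same graded Betti numbers.
\item[(ii)] $D_{j,k}$ and $D_{j,k}^\vee(-(k+2j+1)h)$ have the same graded Betti
numbers.
\item[(iii)] The projective dimension of $D_{j,k}$ is $\min(\ell-1,k-1)$.
\end{enumerate}
\end{conjecture}

The conjecture has a fourth part, specific to type $\mathsf A$, which we do not
discuss. Our first result treats $k=2$, the first case that is not free. It
includes $j=-1$, which is the Linial arrangement.

\begin{theorem}[Betti Numbers for $k=2$]\label{thm:two}
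Let $\Phi\ne\mathsf G_2$, let $j\ge-1$, and put $d=(j+2)h$. Both $D_{j,2}$ and
$D_{j,2}^\vee(-(2j+3)h)$ have a minimal free resolution
\[
0\to S(-d)^{b_2}\to S(1-d)^{b_1'}\oplus S(-d)^{b_1}\to
S(2-d)^{b_0'}\oplus S(1-d)^{b_0}
\]
with the following ranks:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\Phi & b_0' & b_0 & b_1' & b_1 & b_2\\ \hline
\mathsf A_\ell,\mathsf D_\ell,\mathsf E_\ell & 0 & |\Phi^+| & 0 & |\Phi^+|-\ell & 0\\
\mathsf B_\ell & \binom\ell2 & \ell & 0 & \binom\ell2 & 0\\
\mathsf C_\ell & \binom\ell2 & \binom\ell2+1 & \binom{\ell-1}2 & \binom\ell2 & 0\\
\mathsf F_4 & 18 & 4 & 16 & 4 & 2
\end{array}
\]
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} is false. In type $\mathsf F_4$, the module $D_{j,2}$ has
projective dimension $2$ for every $j\ge0$, whereas \textup{(iii)} predicts $1$.
\end{corollary}

Our second result shows that the other two parts hold for large $j$ in every
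type.

\begin{theorem}[Shift and Duality]\label{thm:stable}
For every $\Phi$ and every $k\ge1$ there is an integer $j_0$ such that parts
\textup{(i)} and \textup{(ii)} of Conjecture~\ref{conj} hold for all
$j\ge j_0$. Moreover, the modules $D_{j,k}((k+j)h)$ and
$D_{j,k}^\vee(-(j+1)h)$ with $j\ge j_0$ are all fibers of one flat family of
graded modules over an open subset of the affine line.
\end{theorem}

By Theorem~\ref{thm:two}, we may take $j_0=0$ when $k=2$ and
$\Phi\ne\mathsf G_2$. We do not prove that $j_0=0$ works in general.

\subsubsection*{Overview of the proofs.}
We adapt the method by which Manjunath, Schreyer, and Wilmes \cite{MSW} showed
that the toppling ideal and the $G$-parking function ideal of a graph have the
same Betti numbers. They realize the two ideals as fibers of a Gr\"obner
degeneration. They then resolve the special fiber by an explicit combinatorial
complex, using a depth argument to reduce the verification to a few
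localizations. In our setting neither the family nor the special fiber is given
in advance.

In Section~\ref{sec:prelim} we compare the bases of the Shi modules attached to
adjacent alcoves. The change of basis depends rationally on the number of
hyperplanes, so we may replace that number by a parameter $c$. This gives a
family $M(c)$ whose fibers at positive integers are the modules $D_{j,k}$ and
whose fibers at negative integers are their duals. Theorem~\ref{thm:stable}
follows (Section~\ref{sec:family}).

For $k=2$ we show that all these fibers degenerate to the same module $N$ as
$z\to0$. We resolve $N$ in Section~\ref{sec:N}, and lift its generators to
$M(c)$ in Section~\ref{sec:lift}. In Section~\ref{sec:degen}, a depth argument
reduces the proof that the limit is no larger than $N$ to rank two.

\subsubsection*{Related results.}
Conjecture~\ref{conj} is proved for $\mathsf A_2$ in \cite{AFV}. The closest
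work to ours is that of Abe and Faenzi \cite{AF}. They prove that $D_{j,2}$ has
projective dimension one in the simply laced types, and they give minimal free
resolutions for $\mathsf A_3$ with $k=2$ and for $\mathsf B_2$.
Theorem~\ref{thm:two} overlaps with their results in those cases.

The bases in Section~\ref{sec:prelim} are due to Abe and Terao \cite{AT}, who
also computed how simple reflections act on them. Lemma~\ref{lem:wall} extends
that computation to all walls, and the resulting matrices are the rational
$R$-matrices familiar from \cite{Che}. The operators in Section~\ref{sec:lift}
come from the graded Hecke algebra \cite{Lus}. Suyama \cite{Suy} has recently
used similar operators to construct bases in the free cases.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be the fraction field of $S$. We use the inner product to regard
$D(\mcA)^\vee$ as a submodule of $K\otimes V$. Both $D(\mcA)$ and
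$D(\mcA)^\vee$ are the intersections of their localizations at primes of height
one. Let $\mcO$ be the local ring at such a prime. If the prime is
$(\alpha-sz)$ with $\{\alpha=s\}\in\mcA$, then
\begin{equation}\label{eq:local}
\begin{aligned}
\mcO\cdot D(\mcA)&=\mcO\otimes\hat\alpha^\perp+\mcO(\alpha-sz)\hat\alpha,\\
\mcO\cdot D(\mcA)^\vee&=\mcO\otimes V+\mcO(\alpha-sz)^{-1}\hat\alpha .
\end{aligned}
\end{equation}
Otherwise both localizations are $\mcO\otimes V$.

An \emph{affine root} is a form $a=\alpha-rz$ with $\alpha\in\Phi$ and
$r\in\bbZ$, and we put $\hat a=\hat\alpha$. We identify $V$ with the hyperplane
$z=1$, which the zero sets of the affine roots cut into \emph{alcoves}. The
fundamental alcove is $P_0=\{0<\alpha<1\text{ for all }\alpha\in\Phi^+\}$, and
$a$ is \emph{positive} if it is positive on $P_0$. Let $W$ be the Weyl group,
and let $\hat\alpha^\vee=2\hat\alpha/(\hat\alpha,\hat\alpha)$. The affine Weyl
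group permutes the alcoves transitively. It acts on $S$ fixing $z$, on $V$
through $W$, and diagonally on $K\otimes V$.

\begin{definition}{\rm({\bf Shi Arrangement of an Alcove})}
Let $P$ be an alcove, let $x\in P$, and let $m\ge0$ be an integer. Then
$\mcS_m(P)$ is the set of hyperplanes $\{\alpha=s\}$ with $s\in\bbZ$ and
$|s-\alpha(x)|<m$. Thus $\mcS_m(P_0)=\mcA^{[1-m,m]}$.
\end{definition}

Let $D(\Phi,n)=\{\theta\in\oS\otimes V:(\hat\alpha,\theta)\in\alpha^n\oS
\text{ for all }\alpha\in\Phi\}$. We need the following results of Terao
\cite{Ter} and Yoshinaga \cite{Y02,Y04}, which are collected in
\cite[Sections 1 and 3]{AT}.

\begin{theorem}\label{thm:shi}
Let $m\ge1$. The modules $D(\mcS_m(P_0))$ and $D(\Phi,2m)$ are free, with bases
in degree $mh$. Setting $z=0$ is an isomorphism between their components of
degree $mh$. There is an isomorphism of $W$-modules
$\Xi:V\to D(\Phi,2m)_{mh}$.
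\end{theorem}

Fix $m\ge1$ and $\Xi$. By transitivity, for every alcove $P$ there is a unique
linear map $\Theta_P:V\to D(\mcS_m(P))_{mh}$ that reduces to $\Xi$ modulo $z$.
We view it as a matrix over $S$, so that $D(\mcS_m(P))=\Theta_P(S\otimes V)$.
Uniqueness gives $w\Theta_Pw^{-1}=\Theta_{wP}$ for $w$ in the affine Weyl group.
We write $\Theta_m$ for $\Theta_{P_0}$, and let $\Theta_0$ be the identity.

\subsection{Wall Crossing}

For an affine root $a=\alpha-rz$ and a scalar $c$, define
\[
R_a(c)=\frac{a-cz\,s_\alpha}{a-cz},\qquad\text{so that}\qquad
R_a(c)v=v+cz\,\frac{(\hat a^\vee,v)}{a-cz}\,\hat a .
\]
Here $s_\alpha$ is the matrix of the reflection on $V$. The matrix $R_a(c)$ is
symmetric, fixes $\hat a^\perp$, and multiplies $\hat a$ by $(a+cz)/(a-cz)$.
Its inverse is $R_a(-c)$.

\begin{lemma}\label{lem:wall}
Let $P$ and $P'$ be alcoves with common wall $\{a=0\}$, where $a>0$ on $P$.
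Then $\Theta_{P'}=\Theta_PR_a(m)$.
\end{lemma}

\begin{proof}
Put $R=\Theta_P^{-1}\Theta_{P'}$. The arrangement $\mcS_m(P')$ is obtained from
$\mcS_m(P)$ by replacing $\{a=m\}$ with $\{a=-m\}$. Hence $(a-mz)R$ and
$(a+mz)R^{-1}$ are matrices of linear forms. Both are congruent to the scalar
$a$ modulo $z$, and their product is $a^2-m^2z^2$. It follows that
\[
R=\frac{a-mz\sigma}{a-mz},\qquad R^{-1}=\frac{a+mz\sigma}{a+mz}
\]
for a constant matrix $\sigma$ with $\sigma^2=1$. Conjugation by the reflection
in the wall exchanges $R$ and $R^{-1}$, so $\sigma$ commutes with $s_\alpha$.
By Saito's criterion $\det R=(a+mz)/(a-mz)$, so the fixed space $V_0$ of
$\sigma$ is a hyperplane.

Let $V_1=\{v\in V:(\hat\alpha,\Xi v)\in\alpha^{2m+1}\oS\}$. This is a proper
subspace, because $\alpha^{2m+1}$ does not divide $\det\Xi$, again by Saito's
criterion. If $v\in V_0$, then $\Theta_Pv=\Theta_{P'}v$, so
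$(\hat\alpha,\Theta_Pv)$ is divisible by $a-sz$ for $-m\le s\le m$. Thus
$V_0\subset V_1$. If $v\in\hat\alpha^\perp$, then $(\hat\alpha,\Xi v)$ changes
sign under $s_\alpha$ and is divisible by $\alpha^{2m}$. Thus
$\hat\alpha^\perp\subset V_1$. We conclude that $V_0=\hat\alpha^\perp$, and
therefore $\sigma=s_\alpha$.
\end{proof}

Suppose that a gallery from $P_0$ to $P$ crosses the walls
$a_1=0,\dots,a_n=0$ in this order, each from the side where $a_i>0$. Put
\[
R_P(c)=R_{a_1}(c)\cdots R_{a_n}(c).
\]
By Lemma~\ref{lem:wall}, $\Theta_P=\Theta_mR_P(m)$ for every $m\ge1$. Since
$R_P(c)$ is rational in $c$, it does not depend on the gallery. Its inverse
transpose is $R_P(c)^{-T}=R_P(-c)$. Hence, for $m\ge1$,
\begin{equation}\label{eq:lattices}
\begin{aligned}
D(\mcS_m(P))&=\Theta_m\,R_P(m)(S\otimes V),\\
D(\mcS_m(P))^\vee&=\Theta_m^{-T}R_P(-m)(S\otimes V).
\end{aligned}
\end{equation}

\section{The Family $M(c)$}\label{sec:family}

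Fix a finite set $Z$ of positive affine roots, and define
\begin{align*}
\mcS_m^-&=\mcS_m(P_0)\setminus\{\{a=m\}:a\in Z\},\\
\mcS_m^+&=\mcS_m(P_0)\cup\{\{a=-m\}:a\in Z\}.
\end{align*}

\begin{example}\label{ex:Z}
Let $Z=\{rz-\alpha:\alpha\in\Phi^+,\ 1\le r<k\}$. Then
$\mcS_m^-=\mcA^{[k-m,m]}$ for $m\ge k-1$, and $\mcS_m^+=\mcA^{[1-m,m+k-1]}$. In
particular,
\[
\mcA^{[-j,k+j]}=\mcS_{k+j}^-=\mcS_{j+1}^+ .
\]
\end{example}

For $a\in Z$, choose an alcove $P_a$ that has $\{a=0\}$ as a wall and on which
$a>0$. Put $\lambda_a=a-cz$ and $Q=\prod_{a\in Z}\lambda_a$. Let
$q_a=\prod_b(b-cz)$, where $b$ runs over the affine roots that are positive on
$P_0$ and negative on $P_a$. Using a minimal gallery, we see that
\[
u_a=q_a\,R_{P_a}(c)\,\hat a
\]
lies in $S[c]\otimes V$.

\begin{definition}{\rm({\bf The Module $M(c)$})}
For $c\in\bbR$, let
\[
M(c)=\{g/Q : g\in S\otimes V,\ \ g\wedge u_a\equiv0 \bmod\lambda_a
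\text{ for all }a\in Z\}.
\]
\end{definition}

\begin{proposition}\label{prop:fibers}
If $m\ge1$ and every $a\in Z$ satisfies $a<m$ on $P_0$, then
$D(\mcS_m^-)=\Theta_mM(m)$. For every $m\ge0$, we have
$D(\mcS_m^+)^\vee=\Theta_m^{-T}M(-m)$.
\end{proposition}

\begin{proof}
In the first case put $c=m$ and $L=\Theta_m^{-1}D(\mcS_m^-)$. In the second
put $c=-m$ and $L=\Theta_m^{T}D(\mcS_m^+)^\vee$. The forms $\lambda_a$ are
pairwise nonproportional, since $a+a'=2c$ cannot hold on $P_0$ for
$a,a'\in Z$. We compare $L$ and $M(c)$ at each prime of height one. Away from
the $\lambda_a$, both localize to $\mcO\otimes V$.

Let $\mcO$ be the local ring at $(\lambda_a)$. We first check that $q_a$ is a
unit in $\mcO$. A factor $b-cz$ of $q_a$ has $b\ne a$, so it could only be
proportional to $\lambda_a$ if $b=rz-a$ for an integer $r$. Since $0<a<1$ and
$b<0$ on $P_a$, we would have $r\le0$. This contradicts $b>0$ on $P_0$.

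If $m=0$, then $u_a=q_a\hat a$ and the claim follows from \eqref{eq:local}. Let
$m\ge1$, and let $P'$ be the neighbor of $P_a$ across $\{a=0\}$. For $c=m$, the
hyperplane $\{a=c\}$ belongs to $\mcS_m(P_0)$ and $\mcS_m(P_a)$, but not to
$\mcS_m(P')$ or $\mcS_m^-$. For $c=-m$, it belongs to $\mcS_m(P')$ and
$\mcS_m^+$, but not to $\mcS_m(P_0)$ or $\mcS_m(P_a)$. In either case
\eqref{eq:local} and \eqref{eq:lattices} show that $R_{P_a}(c)$ is invertible
over $\mcO$, and that
\[
\mcO\cdot L=R_{P_a}(c)R_a(c)(\mcO\otimes V)
=\mcO\otimes V+\mcO\,u_a/\lambda_a .
\]
Since $u_a\not\equiv0\bmod\lambda_a$, this is $\mcO\cdot M(c)$.
\end{proof}

\begin{proposition}\label{prop:generic}
After finitely many values of $c$ are removed, the modules $M(c)$ are the
fibers of a flat family and have the same graded Betti numbers.
\end{proposition}

\begin{proof}
Regard $c$ as a variable of degree zero, and consider the map
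\[
\psi:S[c]\otimes V\to\bigoplus_{a\in Z}(S[c]/\lambda_a)\otimes
{\textstyle\bigwedge^2}V,\qquad g\mapsto(g\wedge u_a)_a .
\]
It is graded after a suitable twist of each summand, and its source and target
are free over $\bbR[c]$. For $c_0\in\bbR$, the kernel of the specialization of
$\psi$ at $c_0$ is $Q(c_0)\,M(c_0)$.

Choose a minimal graded free resolution of
$\ker\psi\otimes_{\bbR[c]}\bbR(c)$. A finitely generated $S[c]$-module that is
torsion over $\bbR[c]$ is annihilated by a single nonzero element of
$\bbR[c]$. So after inverting one nonzero $\delta\in\bbR[c]$, we may assume
that the chosen matrices define a free resolution of $\ker\psi$, and that
$\operatorname{coker}\psi$ is torsion-free over $\bbR[c,\delta^{-1}]$. Splice
this resolution with $\psi$. The result is a bounded exact sequence of flat
$\bbR[c,\delta^{-1}]$-modules ending in $\operatorname{coker}\psi$. It remains
exact on setting $c=c_0$ whenever $\delta(c_0)\ne0$. We obtain a free resolution
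of $Q(c_0)\,M(c_0)$, which is minimal because its nonzero entries have positive
degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take $Z$ as in Example~\ref{ex:Z}. Each $a\in Z$ satisfies $a<k-1$ on $P_0$,
and the entries of $\Theta_m$ have degree $mh$. For $j\ge-1$ with $k+j\ge1$,
Proposition~\ref{prop:fibers} therefore gives
\begin{equation}\label{eq:fibers}
D_{j,k}((k+j)h)\cong M(k+j),\qquad
D_{j,k}^\vee(-(j+1)h)\cong M(-j-1).
\end{equation}
For large $j$, none of $k+j$, $k+j+1$ and $-j-1$ is among the values removed
in Proposition~\ref{prop:generic}. Comparing the first two proves (i), and
comparing the first and the third proves (ii).
\end{proof}

The same proof applies to an arbitrary set $Z$. It shows that the modules
$D(\mcS_m^-)(mh)$ and $D(\mcS_m^+)^\vee(-mh)$ have one common Betti table for
all large $m$.

\section{Free Resolution of $N$}\label{sec:N}

From now on $\Phi\ne\mathsf G_2$. We use the coordinates $\eps_i$ and the
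numbering of simple roots from \cite{Bou}, and we treat $\mathsf B_2$ as
$\mathsf C_2$.

\begin{definition}{\rm({\bf String})}
A \textbf{string} is a triple
$\tau=(\tau_0,\tau_1,\tau_2)=(\beta,\beta+\gamma,\beta+2\gamma)$ of roots with
$\beta,\gamma\in\Phi^+$. We write $\mfp_\tau$ for the ideal of $\oS$ generated
by $\beta$ and $\gamma$.
\end{definition}

Here $\beta$ is long, $\gamma$ is short, and they are the simple roots of the
subsystem of type $\mathsf B_2$ that they span. So distinct strings have
distinct ideals $\mfp_\tau$. There are no strings in the simply laced types.

\begin{definition}{\rm({\bf The Module $N$})}
Let $N$ be the graded $\oS$-module generated by the elements
\[
\omega_\alpha=\frac{\hat\alpha}{\alpha}\quad(\alpha\in\Phi^+),\qquad
\omega_\tau=\frac{\gamma\hat\beta-\beta\hat\gamma}{\tau_0\tau_1\tau_2}
\quad(\tau\text{ a string}).
\]
Let $E\subset N$ be the submodule generated by the $\omega_\alpha$.
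\end{definition}

The module $E$ is Dolgachev's module of logarithmic forms \cite{Dol}. A direct
calculation gives
\begin{equation}\label{eq:string}
\tau_2\,\omega_\tau=\omega_{\tau_0}-\omega_{\tau_1},\qquad
\tau_0\,\omega_\tau=\omega_{\tau_1}-\omega_{\tau_2}.
\end{equation}
Let $\Rel=\{t\in\bbR^{\Phi^+}:\sum t_\alpha\alpha=0\}$, and let $t^\tau\in\Rel$
be the relation $\tau_0-2\tau_1+\tau_2=0$. We define a complex of free
$\oS$-modules
\[
\mcF:\quad 0\to\mcF_2\xrightarrow{\delta_2}\mcF_1\xrightarrow{\delta_1}\mcF_0 .
\]
The module $\mcF_0$ has basis elements $[\alpha]$ of degree $-1$ and $[\tau]$
of degree $-2$. The module $\mcF_1$ is the direct sum of $\oS\otimes\Rel$ and a
free module with basis elements $[\tau]'$ and $[\tau]''$ of degree $-1$. The
module $\mcF_2$ has basis elements $\langle\tau\rangle$ of degree $0$. The
differentials are
\begin{align*}
\delta_1(t)&=\textstyle\sum_\alpha t_\alpha\,\alpha\,[\alpha], &
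\delta_1[\tau]'&=\tau_2[\tau]-[\tau_0]+[\tau_1],\\
\delta_2\langle\tau\rangle&=t^\tau+\tau_0[\tau]'-\tau_2[\tau]'', &
\delta_1[\tau]''&=\tau_0[\tau]-[\tau_1]+[\tau_2].
\end{align*}
We have $\delta_1\delta_2=0$ because $\tau_0+\tau_2=2\tau_1$.

\begin{lemma}\label{lem:exact}
The map $[\alpha]\mapsto\omega_\alpha$, $[\tau]\mapsto\omega_\tau$ makes $\mcF$
a free resolution of $N$. Moreover
$N/E\cong\bigoplus_\tau(\oS/\mfp_\tau)(2)$.
\end{lemma}

\begin{proof}
If $\sum f_\alpha\omega_\alpha=0$, then taking residues shows that $\alpha$
divides $f_\alpha$, and $(f_\alpha/\alpha)_\alpha\in\oS\otimes\Rel$. So the
subcomplex generated by $\Rel$ and the $[\alpha]$ resolves $E$. The quotient
complex is the direct sum of the Koszul complexes that resolve the modules
$(\oS/\mfp_\tau)(2)$. By \eqref{eq:string}, the direct sum of these modules
maps onto $N/E$, and it remains to see that this map is injective.

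An associated prime of the kernel would be one of the $\mfp_\tau$, and then
$\omega_\tau\in E_{\mfp_\tau}$. But $\omega_\tau$ has $\mfp_\tau$-adic order
$-2$, while every element of $E_{\mfp_\tau}$ has order at least $-1$.
\end{proof}

Join two positive roots if they lie in a common string, and let $\kappa$ be the
number of connected components of the resulting graph. Let $\nu$ be the number
of strings, and let $\rho$ be the dimension of the span of the $t^\tau$.

\begin{lemma}\label{lem:count}
In types $\mathsf B_\ell$ and $\mathsf C_\ell$ we have $\nu=\rho=\binom\ell2$,
with $\kappa=\ell$ and $\kappa=\binom\ell2+1$ respectively. In type
$\mathsf F_4$ we have $\nu=18$, $\rho=16$ and $\kappa=4$.
\end{lemma}

\begin{proof}
The strings of $\mathsf B_\ell$ are $(\eps_i-\eps_r,\eps_i,\eps_i+\eps_r)$, and
those of $\mathsf C_\ell$ are $(2\eps_r,\eps_i+\eps_r,2\eps_i)$, where $i<r$.
This gives $\nu$ and $\kappa$. Each string contains a root that lies in no
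other string, so the $t^\tau$ are independent.

The positive roots of $\mathsf F_4$ are the $\eps_i$, the $\eps_i\pm\eps_r$ with
$i<r$, and the eight roots
$\mu=\frac12(\eps_1+\sigma_2\eps_2+\sigma_3\eps_3+\sigma_4\eps_4)$ with
$\sigma_i=\pm1$. Strings correspond to orthogonal pairs $\{\tau_0,\tau_2\}$ of
positive long roots. Six of these pairs are $\{\eps_i\pm\eps_r\}$. The other
twelve have midpoint $\mu$, and they are
\[
\begin{array}{ll}
\{\eps_1+\sigma_2\eps_2,\ \eps_3+\sigma_4\eps_4\}&\text{if }\sigma_3=1,\\
\{\eps_1+\sigma_3\eps_3,\ \eps_2+\sigma_4\eps_4\},\quad
\{\eps_1+\sigma_4\eps_4,\ \eps_2+\sigma_3\eps_3\}&\text{if }\sigma_2=1.
\end{array}
\]
The root $\eps_4$ and the two roots $\mu$ with $\sigma_2=\sigma_3=-1$ lie in no
string. The remaining roots form one component. So $\nu=18$ and $\kappa=4$.

The number $24-\rho$ is the dimension of the space of functions $f$ on $\Phi^+$
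with $f(\tau_0)+f(\tau_2)=2f(\tau_1)$ for all $\tau$. The first six conditions
say that $f(\eps_i\pm\eps_r)=x_i\pm y_{ir}$, where $x_i=f(\eps_i)$. This leaves
nine parameters: $x_1,x_2,x_3$ and the six $y_{ir}$. The other conditions
determine $f(\mu)$ when $\sigma_2=1$ or $\sigma_3=1$. They are consistent if and
only if
\[
y_{13}=y_{23},\qquad y_{14}=y_{24}=y_{34},\qquad y_{12}+x_3=y_{13}+x_2 .
\]
Five parameters remain, together with the values of $f$ on the three isolated
roots. Hence $24-\rho=8$.
\end{proof}

\begin{proposition}\label{prop:N}
\begin{enumerate}
\item With the ranks listed in Theorem~\ref{thm:two}, the minimal free
resolution of $N$ is
\[
0\to\oS^{\,b_2}\to\oS(1)^{b_1'}\oplus\oS^{\,b_1}\to
\oS(2)^{b_0'}\oplus\oS(1)^{b_0}.
\]
\item If $\mfp\subset\oS$ is a prime of height at least three, then $N_\mfp$ has
depth at least two.
\end{enumerate}
\end{proposition}

\begin{proof}
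(1) The Betti numbers are the dimensions of the homology of
$\mcF\otimes_{\oS}\bbR$. In this complex $\delta_2$ sends $\langle\tau\rangle$
to $t^\tau$, so it has rank $\rho$. The map $\delta_1$ vanishes on $\Rel$. Its
image is spanned by the differences $[\alpha]-[\alpha']$ of joined roots, so it
has rank $|\Phi^+|-\kappa$. Hence
\[
b_0'=\nu,\quad b_0=\kappa,\quad b_1'=2\nu-|\Phi^+|+\kappa,\quad
b_1=|\Phi^+|-\ell-\rho,\quad b_2=\nu-\rho,
\]
and Lemma~\ref{lem:count} gives the table.

(2) By (1) and the Auslander--Buchsbaum formula, we need only consider
$\Phi=\mathsf F_4$ and $\mfp$ of height three. Over the residue field of
$\mfp$, the kernel of $\delta_2$ is the space of linear dependencies among the
$t^\tau$ with $\mfp_\tau\subset\mfp$. These are the strings of the subsystem
$\Phi\cap\mfp$. That subsystem has rank at most three, so there is no dependency
by Lemma~\ref{lem:count}. Thus $N_\mfp$ has projective dimension at most one.
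\end{proof}

\section{Lifting the Generators of $N$}\label{sec:lift}

We now take $k=2$, so that $Z=\{z-\alpha:\alpha\in\Phi^+\}$. We write
$\lambda_\alpha=(1-c)z-\alpha$, and $Q_U=\prod_{\alpha\in U}\lambda_\alpha$ for
$U\subset\Phi^+$. Proposition~\ref{prop:fibers} now applies to every integer
value of $c$.

\begin{definition}{\rm({\bf Lift})}
A \textbf{lift of $\omega$ supported on $U$} is an element
$f\in Q_U^{-1}S[c]\otimes V$ such that $f|_{z=0}=\omega$ and
$\Theta_mf(m)\in S\otimes V$ for all integers $m\ge1$.
\end{definition}

\begin{lemma}\label{lem:member}
If $f$ is a lift, then $f(c)\in M(c)$ for every $c\in\bbR$.
\end{lemma}

\begin{proof}
Let $c=m\ge1$. No $\lambda_\alpha$ defines a hyperplane of $\mcS_m^-$, so $f(m)$
is regular along these hyperplanes. As $\mcS_m^-\subset\mcS_m(P_0)$, the
polynomial vector $\Theta_mf(m)$ lies in $D(\mcS_m^-)$. By
Proposition~\ref{prop:fibers}, $f(m)\in M(m)$. The congruences
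$Qf\wedge u_a\equiv0\bmod\lambda_a$ are polynomial conditions on $c$. They hold
for infinitely many values of $c$, and hence for all.
\end{proof}

We first lift a few generators by following one gallery. Define positive roots
$\beta_0,\dots,\beta_n$, and a word in the simple affine reflections, as
follows:
\[
\begin{array}{c|l|l}
\Phi&\beta_0,\dots,\beta_n&\text{word}\\ \hline
\text{simply laced}&\text{the highest root}&s_0\\
\mathsf C_\ell&2\eps_1,\ \eps_1+\eps_2,\ 2\eps_2&s_0s_1s_0\\
\mathsf B_\ell,\ \ell\ge3&\eps_1+\eps_2,\dots,\eps_1+\eps_\ell,\ \eps_1,\
\eps_1-\eps_\ell&s_0s_2s_3\cdots s_\ell s_{\ell-1}\\
\mathsf F_4&\eps_1+\eps_2,\ \eps_1+\eps_3,\ \eps_1+\eps_4,\ \eps_1,\
\eps_1-\eps_4&s_0s_1s_2s_3s_2
\end{array}
\]
The word describes a gallery $P_0,P_1,\dots,P_{n+1}$ in which $P_t$ and
$P_{t+1}$ are separated by the wall of $a_t=z-\beta_t$. Each difference
$\beta_t-\beta_{t+1}$ is a simple root. If $\Phi$ is not simply laced, then
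$\beta_{n-1}$ is the dominant short root, and
$\tau^*=(\beta_n,\beta_{n-1},\beta_{n-2})$ is a string.

For $\beta\in\Phi^+$, let $U(\beta)$ consist of $\beta$ and the roots that can
be reached from it by adding one simple root at a time, without leaving
$\Phi^+$.

\begin{lemma}\label{lem:seed}
Each $\omega_{\beta_t}$ has a lift supported on $U(\beta_t)$, and
$\omega_{\tau^*}$ has a lift supported on $U(\beta_n)$.
\end{lemma}

\begin{proof}
Put $f_t=R_{P_t}(c)\hat a_t/\lambda_{\beta_t}$. Its denominator divides
$\lambda_{\beta_0}\cdots\lambda_{\beta_t}$, and it reduces to
$\omega_{\beta_t}$ at $z=0$. By Lemma~\ref{lem:wall},
\[
\Theta_mf_t(m)=\frac{\Theta_{P_t}\hat a_t}{a_t-mz}
=\frac{\Theta_{P_{t+1}}\hat a_t}{a_t+mz}.
\]
The two denominators are coprime, so this vector is polynomial.

Now write $f,f',f''$ for $f_{n-2},f_{n-1},f_n$, and $\lambda,\lambda',\lambda''$
for the corresponding forms. Put $R=R_{P_{n-2}}(c)$. From the identity
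$R_{P_{t+1}}(c)v=R_{P_t}(c)v+cz(\hat a_t^\vee,v)f_t$ we obtain
\[
\lambda f=R\hat a_{n-2},\qquad
\lambda'f'=R\hat a_{n-1}+czf,\qquad
\lambda''f''=R\hat a_n+2czf'.
\]
Since $\hat a_{n-2}+\hat a_n=2\hat a_{n-1}$ and $\lambda+\lambda''=2\lambda'$,
it follows that
\[
\frac{f-f'}{\lambda''}=\frac{f'-f''}{\lambda+2cz}.
\]
Call this element $g$. The left side shows that its denominator divides
$\lambda_{\beta_0}\cdots\lambda_{\beta_n}$ and, by \eqref{eq:string}, that it
reduces to $\omega_{\tau^*}$. The forms $\lambda''$ and $\lambda+2cz$ are
coprime for every value of $c$, so $\Theta_mg(m)$ is polynomial.
\end{proof}

We obtain the other lifts by reflecting these. Let $\alpha_i$ be a simple root,
with reflection $s_i$.

\begin{lemma}\label{lem:reflect}
Let $\beta\ne\alpha_i$ be a positive root such that $\beta-\alpha_i$ is not a
root. If $\omega$ has a lift supported on $U(\beta)$, then so does $s_i\omega$.
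\end{lemma}

\begin{proof}
Put $U=U(\beta)$, and note that $\alpha_i\notin U$. In the simple Lie algebra
of $\Phi$, the sum of the root spaces $\mathfrak g_\mu$ with $\mu\in U$ is the
module generated by $\mathfrak g_\beta$ over the Borel subalgebra
$\mathfrak b$. Since $\mathfrak g_{-\alpha_i}$ annihilates $\mathfrak g_\beta$,
the Poincar\'e--Birkhoff--Witt theorem shows that this module is stable under
$\mathfrak b+\mathfrak g_{-\alpha_i}$. Hence $s_iU=U$, and $Q_U$ is
$s_i$-invariant.

Let $f$ be a lift of $\omega$ supported on $U$. Write $s_if$ for the diagonal
action, and $f^{s_i}$ for the action on the coefficients alone. The element
\[
T_if=s_if+cz\,\frac{f-f^{s_i}}{\alpha_i}
\]
lies in $Q_U^{-1}S[c]\otimes V$ and reduces to $s_i\omega$ at $z=0$.

Set $c=m\ge1$ and $\theta=\Theta_mf$. By Lemma~\ref{lem:wall},
$s_i\theta=\Theta_{s_iP_0}s_if=\Theta_mR_{\alpha_i}(m)s_if$. Hence
$(\alpha_i-mz)s_i\theta=\Theta_m(\alpha_i\,s_if-mzf^{s_i})$, and so
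\[
\alpha_i\,\Theta_mT_if=(\alpha_i-mz)\,s_i\theta+mz\,\theta .
\]
The right side is polynomial, and $\alpha_i$ is coprime to $Q_U$. Therefore
$\Theta_mT_if$ is polynomial.
\end{proof}

\begin{proposition}\label{prop:lift}
Every $\omega_\alpha$ has a lift supported on $U(\alpha)$, and every
$\omega_\tau$ has a lift supported on $U(\tau_0)$.
\end{proposition}

\begin{proof}
For roots we use descending induction on the height. Dominant roots are covered
by Lemma~\ref{lem:seed}. Otherwise choose $i$ with
$(\hat\alpha,\hat\alpha_i)<0$. Then $U(s_i\alpha)\subset U(\alpha)$, and
$\alpha-\alpha_i$ is not a root because $\Phi\ne\mathsf G_2$. Apply
Lemma~\ref{lem:reflect} to a lift of $\omega_{s_i\alpha}$.

For a string $\tau=(\beta,\beta+\gamma,\beta+2\gamma)$, we use descending
induction on $(\hgt\beta,\hgt\gamma)$ in lexicographic order. Suppose that some
simple root $\alpha_i\ne\gamma$ satisfies one of the following:
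\begin{enumerate}
\item[(a)] $(\hat\beta,\hat\alpha_i)<0$;
\item[(b)] $(\hat\beta,\hat\alpha_i)=0$ and $(\hat\gamma,\hat\alpha_i)<0$.
\end{enumerate}
Then $s_i\tau$ is a string that is larger in our order, and
$U(s_i\beta)\subset U(\beta)$. Also $\beta-\alpha_i$ is longer than the long
root $\beta$, so it is not a root. Apply Lemma~\ref{lem:reflect} to a lift of
$\omega_{s_i\tau}$.

Suppose that there is no such $\alpha_i$. Since $(\hat\beta,\hat\gamma)<0$, some
simple root satisfies (a), so $\gamma$ is simple. For $\alpha_i\ne\gamma$, the
number $(\hat\gamma,\hat\alpha_i^\vee)$ is $0$ or $-1$, because $\gamma$ is
short. As (a) and (b) fail, we have $(\hat\beta,\hat\alpha_i^\vee)\ge0$ in the
first case and $(\hat\beta,\hat\alpha_i^\vee)\ge1$ in the second. Moreover
$(\hat\beta+\hat\gamma,\hat\gamma)=0$. Thus the short root $\beta+\gamma$ is
dominant, and equals $\beta_{n-1}$. In each type there is only one short simple
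root $\gamma$ for which $\beta_{n-1}+\gamma$ is a root. It is $\eps_1-\eps_2$ in
$\mathsf C_\ell$, and $\eps_\ell$ in $\mathsf B_\ell$ and $\mathsf F_4$. Hence
$\tau=\tau^*$, which is covered by Lemma~\ref{lem:seed}.
\end{proof}

\section{Minimal Free Resolution of $D_{j,2}$: A Gr\"obner Degeneration}
\label{sec:degen}

For an integer $c$, let $\oM(c)$ be the image of $M(c)$ under $z\mapsto0$. In
affine terms, this is the initial module of $M(c)$ with respect to total
degree. If $f\in M(c)$ reduces to zero, then $f/z\in M(c)$, because $z$ is a
nonzerodivisor modulo each $\lambda_\alpha$. So $\oM(c)\cong M(c)/zM(c)$, and
the graded Betti numbers of $M(c)$ over $S$ are those of $\oM(c)$ over $\oS$.

We will need the following consequence of known results in rank two.

\begin{lemma}\label{lem:ranktwo}
Let $\Phi$ be of type $\mathsf A_2$ or $\mathsf B_2$, let $j\ge-1$, and let $D$
be $D_{j,2}$ or its dual. Then $D/zD$ has colength $1$ or $2$, respectively, in
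its double dual over $\oS$.
\end{lemma}

\begin{proof}
A reflexive graded $S$-module of rank two is isomorphic to a twist of its dual,
so we may take $D=D_{j,2}$. Put $e=(j+1)h$. By \cite{Ter}, the module
$D(\Phi,2j+3)$ is free, with generators of degrees $e+1$ and $e+h-1$. By
\cite[Theorem 3.2]{Y05}, it contains $D/zD$ with colength
\[
\chi(\mcA^{[-j,j+2]},0)-(e+1)(e+h-1),
\]
where $\chi$ is the characteristic polynomial of the affine arrangement. In
particular it is the double dual of $D/zD$. By \cite{Ath},
$\chi(\mcA^{[-j,j+2]},t)=\chi(\mcA^{[1,1]},t-e)$. Counting intersection points
gives $\chi(\mcA^{[1,1]},t)=t^2-3t+3$ for $\mathsf A_2$ and $t^2-4t+5$ for
$\mathsf B_2$. The colength is therefore $3-2$ or $5-3$.
\end{proof}

\begin{theorem}\label{thm:limit}
For every integer $c$ we have $\oM(c)=N$.
\end{theorem}

\begin{proof}
Write $\oM=\oM(c)$. By Proposition~\ref{prop:lift} and Lemma~\ref{lem:member},
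$N\subset\oM$.

Let $\Omega=D(\Phi,1)^\vee$. This reflexive module consists of the rational
vectors whose only poles are simple poles along hyperplanes $\alpha=0$, with
residue proportional to $\hat\alpha$. For $a=z-\alpha$, we have $0<a<1$ on both
$P_0$ and $P_a$. So $u_a$ reduces modulo $z$ to $\hat a$ times a polynomial
coprime to $\alpha$. Reducing the congruences that define $M(c)$, we find
\[
E\subset N\subset\oM\subset\Omega .
\]
If the positive roots in a prime $\mfp$ are linearly independent, then
$E_\mfp=\Omega_\mfp$. To see this, write an element of $\Omega$ in a basis of
$V$ that contains the gradients of these roots. In particular, $\Omega$ is the
double dual of $\oM$.

Suppose that $\oM/N$ has an associated prime $\mfp$. Since $\oM$ is
torsion-free, $N_\mfp$ has depth at most one. By Proposition~\ref{prop:N}(2),
$\mfp$ has height at most two. By the previous paragraph,
$\Psi=\Phi\cap\mfp$ has type $\mathsf A_2$ or $\mathsf B_2$, and $\Psi$
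generates $\mfp$. Let $h'\in\{3,4\}$ be its Coxeter number. Decompose $V$
orthogonally into the plane of $\Psi$ and its complement. We will show that $N$
and $\oM$ have the same colength in $\Omega$ at $\mfp$.

Up to a common free summand, $E_\mfp$ and $\Omega_\mfp$ arise by flat base
change from the corresponding modules for $\Psi$. For $\Psi$, the module
$\Omega$ is free with generators of degrees $-1$ and $1-h'$. The module $E$ has
$h'$ generators of degree $-1$ and $h'-2$ independent relations of degree zero.
So the length of $(\Omega/E)_\mfp$ is
\[
\lim_{q\to1}\frac{q^{-1}+q^{1-h'}-h'q^{-1}+h'-2}{(1-q)^2}=\binom{h'-1}2 .
\]
By Lemma~\ref{lem:exact}, $(N/E)_\mfp$ has length $0$ for $\mathsf A_2$ and $1$
for $\mathsf B_2$. Hence $(\Omega/N)_\mfp$ has length $1$ or $2$, respectively.

By \eqref{eq:fibers}, $M(c)$ is isomorphic to a twist of $D_{j,2}$ or of its
dual, for some $j\ge-1$. A form $\alpha-sz$ lies in the prime $(\mfp,z)$ exactly
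when $\alpha\in\Psi$. So the localization of $M(c)$ at this prime is the direct
sum of a free module and the base change of the corresponding module for
$\Psi$. By Lemma~\ref{lem:ranktwo}, $(\Omega/\oM)_\mfp$ also has length $1$ or
$2$, respectively. Thus $N_\mfp=\oM_\mfp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:fibers}, the two modules in the theorem are the twists by $-d$ of
$M(j+2)$ and $M(-j-1)$. By Theorem~\ref{thm:limit}, both of the latter have the
graded Betti numbers of $N$. These are given by Proposition~\ref{prop:N}(1).
\end{proof}

\begin{example}
For the $72$ hyperplanes of $\mcA^{[0,2]}$ in type $\mathsf F_4$, the minimal
free resolution is
\[
0\to S(-24)^2\to S(-23)^{16}\oplus S(-24)^4\to S(-22)^{18}\oplus S(-23)^4 .
\]
The generators of degree $22$ correspond to the eighteen subsystems of type
$\mathsf B_2$. The two second syzygies correspond to the two linear
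dependencies among their relations $t^\tau$. \qed
\end{example}

\section{Conclusion}

Part (iii) of Conjecture~\ref{conj} fails, while parts (i) and (ii) hold for
large $j$ because all the modules involved lie in one algebraic family. What
remains of (i) and (ii) is to decide whether the finitely many values removed
in Proposition~\ref{prop:generic} can be chosen to avoid the integers $c\ge k$
and $c\le-1$. For $k=2$ and $\Phi\ne\mathsf G_2$ they can, because the initial
module does not depend on $c$. It would be interesting to describe the initial
module for $k\ge3$ in arbitrary type, and to determine whether $\mathsf F_4$
with $k=2$ is the only exception to (iii).

\end{document}
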